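\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\cl}{cl}
\newcommand{\e}{\mathrm e}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}

\title{An Asymptotically Sharp Basis-Mass Inequality\\
for Minor-Closed Classes of Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(B_M\) be the basis-generating polynomial of a rank-\(r\) matroid \(M\),
evaluated at nonnegative weights with sum \(r\). Its value is at most
\(\e^r\), and uniform matroids and projective geometries reach
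\((\e-o(1))^r\). Suppose that \(M\) has no \(U_{s,2s}\)-minor and no rank-\(s\)
projective geometry minor. We prove that \(B_M\le(2+\varepsilon)^r\) whenever
all sets of rank less than \(s\) have sufficiently small weight. The constant
\(2\) is that of the complete graph and is best possible. For arbitrary
weights we deduce that \(B_M\le(\e-\delta)^r\), where \(\delta>0\) depends only
on \(s\). Consequently, the Tur\'an basis density of any minor-closed class of
matroids either exceeds \(1/4\) in every rank or decays exponentially with the
rank.
\end{abstract}

\section{Introduction}

Let \(M\) be a matroid of rank \(r\) on a finite set \(E\). A \emph{weighting}
is a vector \(\lambda\in\mathbb R_{\ge0}^E\). For \(X\subseteq E\), put
\(\lambda(X)=\sum_{x\in X}\lambda_x\) and \(\lambda^X=\prod_{x\in X}\lambda_x\).
The \emph{basis mass} of \(\lambda\) is
\[
 B_M(\lambda):=\sum_{B\text{ a basis of }M}\lambda^B .
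\]
Call \(\lambda\) \emph{feasible} if \(\lambda(E)=r\), and let \(B_M^\star\) be
the largest basis mass of a feasible weighting. For feasible \(\lambda\), the
number \(r!\,r^{-r}B_M(\lambda)\) is the probability that \(r\) independent
samples from \(\lambda/r\) form a basis. Thus \(B_M^\star\le r^r/r!\le\e^r\).

Projective geometries come within a constant factor of \(r^r/r!\). Ellis, Ivan
and Leader~\cite{EIL} used this to disprove the daisy conjecture, and van der
Pol, Walsh and Wigal~\cite{PWW} then studied Tur\'an problems for the bases of
matroids with an excluded minor; see also~\cite{Alon,Pejic}. At the other end,
Zhang~\cite{Zhang} proved that \(B_M^\star\le2^r/(r+1)\) for binary matroids
with no \(F_7\)-minor, extending the spanning-tree bound of
Kelmans~\cite{Kelmans}. That proof rests on Seymour's decomposition theorems,
and the exact inequality fails in every larger minor-closed class.

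We show that the constant \(2\) survives as soon as large uniform matroids and
large projective geometries are excluded. For \(s\ge3\), let \(\cC_s\) be the
class of matroids with no \(U_{s,2s}\)-minor and no \(\mathrm{PG}(s-1,q)\)-minor
for any prime power \(q\). With \(s\) fixed, a weighting is
\emph{\(\eta\)-diffuse} if every set of rank less than \(s\) has weight at most
\(\eta\).

\begin{theorem}\label{thm:two}
For all \(s\ge3\) and \(\varepsilon>0\) there is \(\eta>0\) such that every
feasible \(\eta\)-diffuse weighting \(\lambda\) of a rank-\(r\) matroid
\(M\in\cC_s\) satisfies
\[
 B_M(\lambda)\le(2+\varepsilon)^r .
\]
\end{theorem}

\begin{theorem}\label{thm:gap}
For every \(s\ge3\) there is \(\delta>0\) such that every rank-\(r\) matroid
\(M\in\cC_s\) satisfies \(B_M^\star\le(\e-\delta)^r\).
\end{theorem}

Neither theorem assumes representability, connectivity, or a bound on the
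length of lines. Uniform weights on \(M(K_{r+1})\) show that \(2\) cannot be
lowered. Direct sums of copies of \(U_{s-1,n}\) lie in \(\cC_s\), and for these
\((B_M^\star)^{1/r}\) tends to \((s-1)/((s-1)!)^{1/(s-1)}\) as \(n\to\infty\).
This limit exceeds \(2\) for \(s\ge7\) and tends to \(\e\) with \(s\). Hence
diffuseness cannot be dropped from Theorem~\ref{thm:two}, and \(\delta\) must
depend on \(s\) in Theorem~\ref{thm:gap}. We make no attempt to estimate
\(\eta\) or \(\delta\).

\paragraph{Proof outline.}
In a graph, a spanning tree is a transversal of all but one of the vertex
stars, and each edge lies in two stars. This already gives the constant \(2\).
We recover almost \(r\) such stars in a minimal counterexample to a
strengthened inequality. The strengthening forces the counterexample to be
highly connected, and diffuseness gives it many clique minors.

Section~\ref{sec:prelim} collects the results we quote. In
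Section~\ref{sec:round} we show that a matroid with no large round minor is
covered by linearly many flats of bounded rank, and that its dual has a light
cocircuit. Section~\ref{sec:link} shows that no member of \(\cC_s\) has a clique
well linked to a certain configuration, which we call a theta system. This
obstruction is used twice in Section~\ref{sec:diffuse}. First it excludes
large round minors from the dual of the counterexample, which therefore has
many light cocircuits. Then it forces those cocircuits to break up into stars,
with no element in three of them. Section~\ref{sec:general} passes to
arbitrary weightings.

\begin{corollary}\label{cor:classes}
Every minor-closed class \(\mathcal M\) of matroids satisfies exactly one of
the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(\mathcal M\) contains all uniform matroids, or all
\(\mathbb F_p\)-representable matroids for some prime \(p\). In every rank
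\(r\) it has a member with \(B_M^\star>\frac14r^r/r!\).
\item \(\mathcal M\subseteq\cC_s\) for some \(s\), and there is \(\delta>0\)
with \(B_M^\star\le(\e-\delta)^{r(M)}\) for all \(M\in\mathcal M\).
\end{enumerate}
\end{corollary}

This is a counterpart for bases of the Growth Rate Theorem of Geelen, Kung and
Whittle~\cite{GKW}, which counts points. The expectation that dense, highly
connected members of \(\cC_s\) resemble graphs comes from the structure theory
of Geelen, Gerards and Whittle~\cite{GGW15}, announced for matroids over a
finite field. Nelson and van Zwam~\cite{NZ} used that theory to obtain a
dichotomy of a similar kind for the minimum distance of linear codes. We do
not rely on it. Our main external tools are a theorem of Geelen and
Kabell~\cite{GK} and a lemma of Geelen and Nelson~\cite{GN}.

Write \(b(M)\) for the number of bases of an \(n\)-element matroid \(M\) of rank
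\(r\). For \(M\in\cC_s\) with \(\min\{r,n-r\}\ge s\), Corollary~\ref{cor:count}
gives
\[
 b(M)\le(1-\delta)^{\min\{r,n-r\}}\binom nr
\]
with \(\delta=\delta(s)>0\). If a line is also excluded,
Corollary~\ref{cor:kelmans} gives the asymptotic Kelmans bound
\(b(M)\le((2+o(1))n/r)^r\) for simple \(M\) as \(n/r\to\infty\). This applies,
for instance, to every proper minor-closed class of binary matroids.
Corollary~\ref{cor:complex} then finds, up to a subexponential factor, the
largest number of bases of a simple complex-representable matroid with no
\(U_{2,t+3}\)-minor.

\section{Cliques and connectivity}\label{sec:prelim}

We follow Oxley~\cite{Oxley}, except that the connectivity function is written
\[
 \sigma_M(X)=r_M(X)+r_M(E-X)-r(M).
\]
It is submodular, invariant under duality, and does not increase in minors.
For disjoint \(X,Y\), let \(\kappa_M(X,Y)\) be the minimum of \(\sigma_M(W)\)
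over \(X\subseteq W\subseteq E-Y\). Contracting one element outside
\(X\cup Y\) lowers \(\kappa_M(X,Y)\) by at most one. We also put
\(\sqcap_M(X,Y)=r_M(X)+r_M(Y)-r_M(X\cup Y)\). We often use that
\((M/C)|X=M|X\) whenever \(r_{M/C}(X)=r_M(X)\). Logarithms are natural.

A matroid is \emph{round} if its ground set is not the union of two proper
flats, or equivalently if it has no two disjoint cocircuits. A set \(X\) is
round if \(M|X\) is round. It stays round when other elements are contracted.

A \emph{clique} consists of a basis \(B\), whose elements are the
\emph{joints}, and one further element \(x_{bb'}\) for each pair of distinct
joints, such that \(\{b,b',x_{bb'}\}\) is a circuit. If \(K\) is its ground set
and \(B'\subseteq B\), then \(K[B']\) denotes the subclique spanned by \(B'\).

\begin{lemma}\label{lem:clique}
In a clique \(K\), a set of rank less than \(k\) has fewer than \(2k^2\)
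elements. If \(\sigma(Y)<k\), then \(Y\) or \(K-Y\) has fewer than \(2k^2\)
elements.
\end{lemma}

\begin{proof}
A set of rank less than \(k\) lies in a subclique with at most \(2k-2\) joints,
which gives the first assertion. If two proper flats covered \(K\), they would
omit distinct joints \(b,b'\), and neither would contain \(x_{bb'}\). So one of
\(Y\) and \(K-Y\) is spanning, and the other has rank \(\sigma(Y)\).
\end{proof}

We quote four results.

\begin{theorem}[{\cite[Theorem~1.1]{GK}}]\label{thm:GK}
For all \(s,t\) there is \(c\) such that every round matroid of rank greater
than \(c\) has a \(U_{s,2s}\)-minor or a clique minor of rank \(t\).
\end{theorem}

The outcomes in~\cite{GK} are a uniform matroid, \(M(K_n)\), and the bicircular
matroid \(B(K_n)\). The second is a clique. The third becomes a clique when the
edges of a \(3\)-cycle are contracted and the result is simplified.

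\begin{lemma}[{\cite{GK}; see \cite[Lemma~2.1]{GN}}]\label{lem:cover}
A matroid of rank at most \(j\) with no \(U_{s,2s}\)-minor is the union of at
most \(4^{sj}\) sets of rank less than \(s\).
\end{lemma}

\begin{theorem}[Tutte's linking theorem, in the form of \cite{GGW07}]
\label{thm:tutte}
For disjoint \(X,Y\subseteq E(M)\) there is a minor \(N\) of \(M\) on
\(X\cup Y\) with \(N|X=M|X\), \(N|Y=M|Y\) and \(\sigma_N(X)=\kappa_M(X,Y)\).
\end{theorem}

\begin{lemma}[{\cite[Lemma~6.1]{GN}}]\label{lem:GN}
For every \(s\) there is \(f(s)\) with the following property. Let \(M\) have a
spanning clique restriction with joint set \(B\). Suppose that
\(B_1,B_2,B_3\subseteq B\) and \(X\subseteq E-B\) are disjoint sets of the same
size, at least \(f(s)\), and that \(X\) is independent in \(M/(B-B_i)\) for
\(i=1,2,3\). Then \(M\notin\cC_s\).
\end{lemma}

\section{Matroids with no large round minor}\label{sec:round}

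For \(c\ge1\), let \(\cR_c\) be the class of matroids with no round minor of rank
greater than \(c\). We need two facts about this class. The first is a linear
bound on density, which will supply clique minors. The second supplies light
cocircuits.

Call a set \(Y\) \emph{thin} if it has no loops and \(|U|\le3^{r(U)}\) for all
\(U\subseteq Y\). Suppose that \(Y\) is thin, \(z\) is a nonloop, and \(Y+z\) is
not thin. Then \(z\) is spanned by a set \(U\subseteq Y\) with \(r(U)=j\ge1\) and
\(|U|=3^j\). This set is dependent, and it is round because
\(2\cdot3^{j-1}<3^j\). In a member of \(\cR_c\) we have \(j\le c\), and hence:
\begin{enumerate}[label=(T\arabic*)]
\item if \(Y\) is a maximal thin subset of \(X\), then each nonloop of \(X\) is
spanned by a round subset of \(Y\) of size at most \(3^c\);
\item a set with no dependent round subset of size at most \(3^c\) is thin.
\end{enumerate}

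\subsection{Counting round sets}

When a line is excluded, the linear bound is due to Geelen and
Whittle~\cite{GW}. We keep their induction on the rank of round flats. To
allow long lines, we let the roundness of a set be certified by elements
outside its closure.

\begin{lemma}\label{lem:count}
For all \(c,w,L\) there is \(\alpha\) such that the following holds. Let
\(M\in\cR_c\), and let \(\cF\) be a family of round sets of positive rank and
size at most \(w\). If no flat of rank at most \(c\) contains more than \(L\)
members of \(\cF\), then \(|\cF|\le\alpha\,r(M)\).
\end{lemma}

\begin{proof}
Call \(X\) \emph{\(w\)-tied} if there is a \emph{witness} \(W\), with
\(|W|\le w\), such that whenever two flats cover \(W\), one of them contains
\(X\). A round set is its own witness, and being \(w\)-tied is preserved by
contraction. We prove the lemma for families of \(w\)-tied sets, with
repetitions allowed.

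Let \(G\) be a set of rank greater than \(c\). Contracting a basis of \(M/G\)
gives a minor of rank \(r(G)\) that is spanned by \(G\) and is not round. Hence
there are two flats that cover \(E\), neither of which contains \(G\). It
follows that tied sets have rank at most \(c\). It also follows that
\begin{equation}\label{eq:split}
\begin{gathered}
\text{every flat \(G\) of rank greater than \(c\) has two proper subflats}\\
\text{such that each tied subset of \(G\) lies in one of them.}
\end{gathered}
\end{equation}
Call a family \emph{balanced} if, for every \(j\), each rank-\(j\) flat contains
at most \(L3^j\) members. By \eqref{eq:split}, the family \(\cF\) is balanced.

We bound the number of members of rank \(a\) by downward induction on \(a\),
simultaneously for all \(w\) and \(L\). There are none when \(a>c\). Let
\(1\le a\le c\), and let \(\alpha\) be a large integer. Suppose that some
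\(M\in\cR_c\) has a balanced family \(\cF\) of \(w\)-tied rank-\(a\) sets with
\(|\cF|>\alpha r\), where \(r=r(M)\). Choose \(r\) minimum, and discard members
so that \(|\cF|=\alpha r+1\le2\alpha r\).

\smallskip
\emph{Every nonloop has many neighbours.} Put \(w'=1+w(L3^c+1)\). A member
\(X\) is a \emph{neighbour} of a nonloop \(z\) if \(X+z\) is \(w'\)-tied. This
includes the case \(z\in\cl(X)\), so non-neighbours still have rank \(a\) in
\(M/z\). We claim that they form a balanced family there.

Otherwise let \(G\ni z\) be a flat of \(M\), of least rank \(j+1\), that contains
a family \(\cG\) of \(L3^j+1\) non-neighbours. Then \(j\ge1\), and
\eqref{eq:split} in \(M/z\) gives \(j\le c\). Let \(W\) consist of \(z\) and
witnesses for all members of \(\cG\), so \(|W|\le w'\). For \(X\in\cG\), the set
\(W\) is not a witness for \(X+z\). So there are flats \(F_X,F'_X\) covering
\(W\) with
\[
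 X\subseteq F_X,\qquad z\in F'_X-F_X,\qquad X\not\subseteq F'_X .
\]
By minimality, \(G\cap F'_X\) contains at most \(L3^{j-1}\) members of \(\cG\).
Fix \(X\in\cG\). The flat \(G\cap F_X\) has rank at most \(j\) in \(M\), so it
fails to contain some \(Y\in\cG\). Then \(G\cap F_X\cap F_Y\) is a proper subflat
of \(G\cap F_Y\), and so has rank at most \(j-1\). Every member of \(\cG\) lies in
\(F'_X\), in \(F'_Y\), or in \(F_X\cap F_Y\). Hence \(|\cG|\le L3^j\), a
contradiction.

The minimality of \(r\) now shows that \(z\) has at most \(\alpha(r-1)\)
non-neighbours, and so more than \(\alpha\) neighbours.

\smallskip
\emph{Rarely spanned elements have small rank.} Call an element \emph{rare} if
at most \(\alpha/2\) members span it. Let \(B_0\) be a basis for the set of rare
elements, and put \(A=\cl(B_0)\). Consider the sets \(X+z\), where \(z\in B_0\)
and \(X\) is a neighbour of \(z\) that does not span \(z\). There are at least
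\(\alpha|B_0|/2\) of them, each \(w'\)-tied and of rank \(a+1\). A flat of rank
at most \(c\) contains at most \(cL3^c\) of them. By induction their number is at
most \(\alpha'r\), with \(\alpha'\) independent of \(\alpha\). Taking
\(\alpha\ge4\alpha'\) gives \(r(A)\le r/2\).

\smallskip
\emph{The other elements cannot supply the remaining rank.} Let \(Y\) be a
maximal thin subset of \(E-A\). Each element of \(Y\) is spanned by more than
\(\alpha/2\) members, and each member spans at most \(3^c\) elements of \(Y\).
Thus \(|Y|\le4\cdot3^cr\). For \(X\in\cF\), apply (T1) to each element outside
\(A\) of a witness for \(X\). This gives a set \(Y_X\subseteq Y\) of size at most
\(v=w3^c\) such that, whenever two flats cover \(A\cup Y_X\), one of them
contains \(X\).

Put \(p=1/(16\cdot3^c)\), and choose \(u\) with \((1-p^v)^u<1/4\). Fix
\(z\notin A\). If \(\alpha\) is large, the sunflower lemma~\cite{ER} gives
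\(u+L3^v\) members \(X\) that span \(z\) and whose sets \(Y_X\) pairwise intersect
in the same set \(Q\). (The sets \(Y_X\) may all be equal.) At most \(L3^v\) of
these members lie in \(\cl(Q)\), and each of the others lies in
\(\cl(A\cup(Y_X-Q))\). So \(z\in\cl(A\cup P)\) for \(u\) pairwise disjoint sets
\(P\subseteq Y\) of size at most \(v\).

Form \(S\subseteq Y\) by keeping each element independently with probability
\(p\). Then \(\mathbb E|S|\le r/4\), and each element of \(M\) lies outside
\(\cl(A\cup S)\) with probability less than \(1/4\). Fix a basis \(B\) of \(M\).
Taking expectations in
\[
 r\le r(A)+|S|+|B-\cl(A\cup S)|
\]
gives \(r<r\), a contradiction.
\end{proof}

\begin{corollary}\label{cor:linear}
For every \(c\) there is \(\alpha_0\) such that, if \(M\in\cR_c\), then every thin
set has at most \(\alpha_0r(M)\) elements. If \(r(M)\ge1\), then \(E\) is the
union of at most \(\alpha_0r(M)\) flats of rank at most \(c\).
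\end{corollary}

\begin{proof}
Let \(Y\) be a maximal thin set. Apply Lemma~\ref{lem:count}, with
\(L=2^{3^c}\), to the nonempty round subsets of \(Y\) of size at most \(3^c\).
They include the singletons, and by (T1) their closures cover \(E\) when
\(r(M)\ge1\).
\end{proof}

\subsection{Light cocircuits}

Davies, Hatzel, Knauer, McCarty and Ueckerdt~\cite{DHKMU} observed that, over a
finite field, linear density and Haussler's packing lemma give short circuits.
We need the same implication without a representation, and we replace the
packing lemma by a submodularity argument.

\begin{lemma}\label{lem:light}
For every \(c\) there is \(\alpha_1\) such that, if \(M\) has rank \(r\ge1\) and
\(M^*\in\cR_c\), then for every weighting \(\lambda\) some cocircuit of \(M\) has
weight at most \(\alpha_1\lambda(E)/r\).
\end{lemma}

\begin{proof}
We may assume \(\lambda(E)=r\). Put \(w=3^c\) and \(a=12\alpha_0\). Suppose that
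every circuit of \(M^*\) has weight at least \(g+2w\), where \(g>0\). We bound
\(g\) in terms of \(c\).

Let \(D\) be a basis of \(M^*\), and let \(X\) be the set of elements of \(E-D\) of
weight at most \(2\). Then \(r/2\le|X|\le r\). For \(S\subseteq D\), let
\(P_S=(M^*/(D-S))|X\), with rank function \(r_S\). This matroid lies in
\(\cR_c\) and has rank at most \(|S|\). If \(U\subseteq X\) is dependent in
\(P_S\) and \(|U|\le w\), then \(U\cup(D-S)\) contains a circuit of \(M^*\) whose
part in \(D-S\) has weight at least \(g\). Therefore
\begin{equation}\label{eq:break}
 \lambda\bigl(\{z\in D-S:r_{S+z}(U)>r_S(U)\}\bigr)\ge g .
\end{equation}

Define
\[
 f_L(S)=\min_{H\subseteq X}\bigl(L\,r_S(H)+|X-H|\bigr),
\]
and choose \(S\) to maximise \(f_{2a}(S)-a|S|\). The maximum is nonnegative, so
\(|S|\le r/a\). Let \(H\) attain \(f_{4a}(S)\). We bound \(|H|\) and \(|X-H|\)
separately.

For \(z\in D-S\), let \(H_z\) attain \(f_{2a}(S+z)\). By the choice of \(S\),
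\[
 f_{2a}(S)\le2a\,r_S(H_z)+|X-H_z|\le2a\,r_{S+z}(H_z)+|X-H_z|\le f_{2a}(S)+a .
\]
Hence \(r_{S+z}(H_z)=r_S(H_z)\), so \(P_S\) and \(P_{S+z}\) agree on \(H_z\). Now
compare \(H_z\) with \(H\cup H_z\) in \(f_{2a}(S)\), and compare \(H\) with
\(H\cap H_z\) in \(f_{4a}(S)\). Submodularity gives
\begin{align*}
 |H-H_z|&\le a+2a\bigl(r_S(H\cup H_z)-r_S(H_z)\bigr)\\
 &\le a+2a\bigl(r_S(H)-r_S(H\cap H_z)\bigr)\le a+\tfrac12|H-H_z| .
\end{align*}
Thus \(|H-H_z|\le2a\). Take a maximal family of disjoint dependent sets of
\(P_S|H\), each of size at most \(w\). Each \(z\) raises the rank of at most
\(2a\) of them, so by \eqref{eq:break} there are at most \(2ar/g\) such sets. The
rest of \(H\) is thin by (T2). Corollary~\ref{cor:linear} gives
\[
 |H|\le\frac{2awr}g+\frac{\alpha_0r}a .
\]

The choice of \(H\) implies \(|U|\le4a\,r_S(U)\) for all \(U\subseteq X-H\). By
Lemma~\ref{lem:count}, the set \(X-H\) has at most \(\alpha r\) nonempty subsets
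of size at most \(w\) that are round in \(P_S\), where \(\alpha\) depends only on
\(c\). Draw \(\lfloor r/a\rfloor\) independent samples from \(\lambda/r\), and
add those lying in \(D\) to \(S\), obtaining \(S'\). By \eqref{eq:break}, the
expected number of samples needed to make one of these subsets independent is
at most \(wr/g\). By Markov's inequality, it is dependent in \(P_{S'}\) with
probability at most \(aw/g\).

Fix an outcome in which at most \(\alpha awr/g\) of the subsets remain
dependent, and delete an element from each. Round sets of \(P_{S'}\) are round
in \(P_S\), so by (T2) the rest of \(X-H\) is thin in \(P_{S'}\). Hence
\[
 |X-H|\le\frac{\alpha awr}g+\frac{2\alpha_0r}a .
\]
Adding the two estimates gives \(\frac12\le\frac14+(2+\alpha)aw/g\), which
bounds \(g\).
\end{proof}

\section{Linking to a clique}\label{sec:link}

Theorem~\ref{thm:tutte} preserves restrictions, but our cliques arise as
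minors. We first turn a clique minor into a clique restriction while losing
little of its connectivity to a given set. We then identify a configuration
that cannot be well linked to a clique, and find it inside the dual of a
clique.

\subsection{From a minor to a restriction}

It is important below that the loss \(3s\) does not depend on \(k\).

\begin{lemma}\label{lem:link}
For all \(s,k\) there is \(t_0(s,k)\) with the following property. Let \(M\) have
no \(U_{s,2s}\)-minor, let \(Z,K,C\) be disjoint sets, and let
\(C\subseteq C^+\subseteq E-K\). Suppose that
\begin{enumerate}[label=\textup{(\roman*)}]
\item \((M/C^+)|K\) is a clique of rank \(t\ge t_0(s,k)\), and
\(r_{M/C}(K)\le t+s\);
\item \(\sigma_M(Y)\ge k\) whenever \(Z\subseteq Y\) and \(|Y\cap K|\le|K|/2\).
\end{enumerate}
Then there are disjoint sets \(C'\subseteq C\cup K\) and \(K'\subseteq K\) such
that \((M/C')|K'\) is a clique and \(\kappa_{M/C'}(Z,K')\ge k-3s\).
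\end{lemma}

\begin{proof}
We may assume that \(C\) is independent. Put \(q=2k^2\), and take \(t_0\ge4q\).
Call \(Y\) \emph{admissible} if \(Z\subseteq Y\) and \(|Y\cap K|\le|K|/2\). For
\(A\subseteq C\), let \(\mu(A)\) be the minimum of \(\sigma_{M/A}(Y)\) over
admissible \(Y\subseteq E-A\). The clique is a minor of \(M/A\). So if
\(\mu(A)<k\), then every minimiser meets \(K\) in fewer than \(q\) elements, by
Lemma~\ref{lem:clique}. The union and intersection of two minimisers are then
admissible, and by submodularity they are minimisers.

We claim that if \(\mu(A)=j<k\), then some \(A'\subseteq A\) satisfies
\begin{equation}\label{eq:step}
 \mu(A')>j,\qquad r_{M/A'}(K)\le r_{M/A}(K)+q .
\end{equation}
Let \(X\) be the complement in \(E-A\) of the largest minimiser. Since
\(|K-X|<q\), the second inequality holds whenever
\(r_{M/A'}(K\cap X)\le r_{M/A}(K\cap X)+1\). Choose \(A_1\subseteq A\) minimal
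with \((M/A_1)|X=(M/A)|X\). Then
\[
 z\in\cl_M(X\cup(A_1-z))\qquad\text{for every }z\in A_1 .
\]
If \(\mu(A_1)>j\), take \(A'=A_1\). Otherwise \(\mu(A_1)=j\). For each minimiser
\(Y\) for \(A_1\), the set \(Y-A\) is a minimiser for \(A\), and so \(Y\) is
disjoint from \(X\).

Let \(Y_0\) be the least minimiser for \(A_1\). If \(A_1\) were independent in
\(M/Y_0\), then \(\sigma_M(Y_0)=j\), contrary to (ii). So some \(z\in A_1\) lies
in \(\cl_M(Y_0\cup(A_1-z))\). Put \(A'=A_1-z\), and suppose that \(Y\) is
admissible with \(\sigma_{M/A'}(Y)\le j\). Then \(Y-z\) is a minimiser for
\(A_1\), so it contains \(Y_0\) and avoids \(X\). In \(M/A'\), the nonloop \(z\)
is spanned both by \(Y_0\) and by \(X\). Hence
\(\sigma_{M/A'}(Y)=\sigma_{M/A_1}(Y-z)+1=j+1\). This contradiction proves
\eqref{eq:step}.

Starting from \(C\) and applying \eqref{eq:step} at most \(k\) times, we obtain
\(A\subseteq C\) such that \(\mu(A)\ge k\) and \(M_1=M/A\) satisfies
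\(r_{M_1}(K)\le t+s+kq\). Let \(B\) be the joint set. By Lemma~\ref{lem:cover},
\((M_1/B)|(K-B)\) is the union of at most \(4^{s(s+kq)}\) sets of rank less than
\(s\). If \(t_0\) is large, Ramsey's theorem gives \(B_1\subseteq B\) of size
\(q+2s\) such that \(K[B_1]-B_1\) has rank less than \(s\) in \(M_1/B\). The set
\(B-B_1\) is independent in \(M_1/K[B_1]\), because it remains so after
contracting the rest of \(C^+\). Hence \(r_{M_1}(K[B_1])<|B_1|+s\).

Choose \(I\subseteq K[B_1]-B_1\) with \(|I|<s\) such that \(B_1\cup I\) spans
\(K[B_1]\) in \(M_1\). Choose \(B_0\subseteq B_1\) of size \(2s\) with
\(I\subseteq K[B_0]\), and put
\[
 C'=A\cup I\cup B_0,\qquad K'=K[B_1-B_0].
\]
In \(M/C'\) the set \(K'\) has rank at most \(q\). Contracting the rest of \(C^+\)
makes it a clique of rank \(q\), so it is already a clique in \(M/C'\).

Finally, let \(Y\supseteq Z\) be disjoint from \(K'\), with
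\(\sigma_{M_1}(Y)<k\). Since \(|K-Y|\ge q\), Lemma~\ref{lem:clique} shows that
\(Y\) is admissible, contrary to \(\mu(A)\ge k\). Thus
\(\kappa_{M_1}(Z,K')\ge k\), and contracting \(I\cup B_0\) costs at most \(3s\).
\end{proof}

\subsection{Theta systems}

An \emph{\(m\)-theta system} is a matroid of rank \(2m\) whose ground set is
partitioned into \(12\)-element sets \(A_{ij}\), for \(1\le i\le3\) and
\(1\le j\le m\), with the following property. For any distinct \(i,i'\),
choosing one element from each of the \(2m\) sets \(A_{ij}\) and \(A_{i'j}\)
always gives a basis. An example is the dual of the cycle matroid of \(m\)
disjoint theta graphs whose paths have length \(12\). The corank of an
\(m\)-theta system is \(34m\).

\begin{lemma}\label{lem:theta}
Let \(m=2f(s)+26s\), and let \(M\in\cC_s\). If \(K\) and \(Z\) are disjoint,
\(M|K\) is a clique, and \(M/(E-Z)\) is an \(m\)-theta system, then
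\(\kappa_M(Z,K)<34m-3s\).
\end{lemma}

\begin{proof}
Otherwise Theorem~\ref{thm:tutte} gives a minor \(N\) on \(Z\cup K\) with
\(N|K=M|K\) and
\[
 r_N(Z)-r(N/K)=\sigma_N(Z)\ge34m-3s .
\]
Independent sets of the theta system are independent in \(N/K\). Since
\(|Z|=36m\), we obtain \(r_N(Z)\ge36m-3s\) and \(r(N/K)\le2m+3s\). Fix a basis of
\(N|Z\), and let \(Z_i\) be its intersection with \(\bigcup_jA_{ij}\).

Let \(B\) be the joint set of \(K\). There are disjoint sets
\(B_1,B_2,B_3\subseteq B\) such that each \(Z_i\cup(B-B_i)\) is independent.
Indeed, it suffices to find disjoint bases of the three matroids
\(((N/Z_i)|B)^*\). By the base packing theorem~\cite{EF}, these exist provided
that \(\sum_i\sqcap_N(W,Z_i)\le|W|\) for all \(W\subseteq B\). As
\(Z_1\cup Z_2\cup Z_3\) is independent, submodularity bounds this sum by
\(\sqcap_N(W,Z_1\cup Z_2\cup Z_3)\le|W|\).

Choose one element of each \(A_{ij}\) independently and uniformly at random. Let
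\(T_i\) be the set chosen from \(\bigcup_jA_{ij}\), put
\(T=T_1\cup T_2\cup T_3\), and let \(n_i\) be the nullity of \(T\cup(B-B_i)\) in
\(N\). Condition on \(T_2\) and \(T_3\). The set \(T_2\cup T_3\cup(B-B_1)\) is
independent. Augmenting it from \(Z_1\cup(B-B_1)\) gives an independent set that
omits at most \(2m+3s\) elements of \(\bigcup_jA_{1j}\). Each of these lies in
\(T_1\) with probability \(1/12\), so \(\mathbb En_1\le(2m+3s)/12\). By symmetry,
we may fix \(T\) with \(n_1+n_2+n_3\le m/2+s\).

Extend \(T_2\cup T_3\) to a basis \(C\) of \(N/K\), adding at most \(3s\) elements.
Then \(K\) is a spanning clique restriction of \(N/C\). The set \(T_1-C\) has at
least \(m-3s\) elements, and has nullity at most \(n_i+3s\) in \(N/C/(B-B_i)\).
So it has a subset \(X\) that is independent in all three of these matroids,
with
\[
 |X|\ge m-3s-(m/2+10s)=f(s).
\]
Extend each \(X\cup(B-B_i)\) to a basis of \(N/C\) using joints. The omitted
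joints form a set \(B_i'\subseteq B_i\) of size \(|X|\). Lemma~\ref{lem:GN} now
gives \(N/C\notin\cC_s\), a contradiction.
\end{proof}

From now on \(m=m(s)\) is the number in Lemma~\ref{lem:theta}.

\subsection{Dual cliques}

\begin{proposition}\label{prop:dual}
For all \(s\ge3\) and \(\beta\ge1\) there are \(c^*,t_2,u\) such that the
following holds. Suppose that \(M\in\cC_s\) and
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(\beta\sigma_M(Y)\ge\min\{r(Y),r(E-Y),t_2\}\) for all \(Y\subseteq E\);
\item whenever \(E\) is the union of at most \(u\) sets, the restriction to one
of them has a clique minor of rank \(t_2\).
\end{enumerate}
Then \(M^*\in\cR_{c^*}\).
\end{proposition}

\begin{proof}
Put \(k'=34m+3s\) and \(k=k'+2k'^2+3s\). Choose \(t_1\ge t_0(s,k)\) so that
\(n_1=\binom{t_1+1}2\) satisfies \(n_1/2-t_1\ge\beta k\). Let \(u=4^{sn_1}+1\),
let \(t_2>\max\{n_1,t_0(s,k')\}\), and take \(c^*\) from Theorem~\ref{thm:GK}
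with \(t=t_1\).

Suppose that \(M^*\notin\cR_{c^*}\). Then \(E\) has a partition \((C,D,Z_0)\),
with \(D\) coindependent in \(M\), such that \((M^*/D)|Z_0\) is a clique of rank
\(t_1\). The matroid \(M/C\) is spanned by \(Z_0\) and has rank \(n_1-t_1\). By
Lemma~\ref{lem:cover}, \(E\) is the union of \(Z_0\) and at most \(u-1\) sets \(H\)
with \(C\subseteq H\subseteq C\cup D\) and \(r(H)<r(C)+s\). By (ii), one such
\(H\) contains disjoint sets \(C_1,K\) for which \((M/C_1)|K\) is a clique of rank
\(t_2\). Moreover,
\[
 r_{M^*/(D-H)}(Z_0)=n_1-r(M/H)<t_1+s .
\]

We apply Lemma~\ref{lem:link} twice. First apply it to \(M^*\), with
\((K,Z_0,D-H,D)\) in place of \((Z,K,C,C^+)\). If \(K\subseteq Y\) and
\(|Y\cap Z_0|\le n_1/2\), then \(r_M(Y)\ge t_2\) and \(r_M(E-Y)\ge n_1/2-t_1\), so
\(\sigma_M(Y)\ge k\) by (i). We obtain a restriction \(M_1\) of \(M\) containing
\(H\), and a set \(Z_1\subseteq Z_0\), such that \(M_1^*|Z_1\) is a clique and
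\[
 \kappa_{M_1}(Z_1,K)\ge k'+2k'^2 .
\]

Next suppose that \(Z_1\subseteq Y\), that \(|Y\cap K|\le|K|/2\), and that
\(\sigma_{M_1}(Y)<k'\). Then \(|Y\cap K|<2k'^2\) by Lemma~\ref{lem:clique}, so
\(\sigma_{M_1}(Y-K)<k'+2k'^2\), which is impossible. Hence Lemma~\ref{lem:link}
applies to \(M_1\) with \((Z_1,K,C_1,C_1)\) and \(k'\). It gives a contraction
\(M_2\) of \(M_1\) with a clique restriction \(K'\) such that
\(\kappa_{M_2}(Z_1,K')\ge34m\). The matroid \(M_2^*|Z_1=M_1^*|Z_1\) is still a
clique. Let \(B\) be its joint set.

Apply Theorem~\ref{thm:tutte} to \(Z_1\) and \(K'\) in \(M_2^*\), obtaining a minor
\(N\). Let \(B''\subseteq B\) be a basis of \(N/K'\), and put \(B'=B-B''\). Then
\(|B'|=\sigma_N(Z_1)\ge34m\). In \(N/B''\) the set \(K'\) is spanning and the
subclique \(Z_1[B']\) is unchanged. Therefore
\begin{equation}\label{eq:full}
 \kappa_{M_2}(Z,K')\ge r_{M_2^*}(Z)\qquad\text{for all }Z\subseteq Z_1[B'].
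\end{equation}

Choose \(m\) disjoint trees with vertices in \(B'\), each consisting of three
paths of length \(11\) from a common centre. Each tree has \(34\) vertices. If
\(b_0b_1\cdots b_{11}\) is the \(i\)th path of the \(j\)th tree, starting at the
centre, put
\[
 A_{ij}=\{x_{b_0b_1},\ldots,x_{b_{10}b_{11}},b_{11}\},
 \qquad Z=\bigcup_{i,j}A_{ij}.
\]
For each \(j\), remove one element from each of two of the sets
\(A_{1j},A_{2j},A_{3j}\). The remaining \(34m\) elements span all \(34m\) joints
of the trees, and so form a basis of \(M_2^*|Z\). Thus the dual of \(M_2^*|Z\),
which is \(M_2/(E(M_2)-Z)\), is an \(m\)-theta system. By \eqref{eq:full} we have
\(\kappa_{M_2}(Z,K')\ge34m\), contradicting Lemma~\ref{lem:theta}.
\end{proof}

\section{The diffuse case}\label{sec:diffuse}

The generating function of the independent sets is submultiplicative over
partitions of the ground set, which makes it better suited to induction than
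the basis mass. We therefore prove the following statement, in which the total
weight is arbitrary.

\begin{theorem}\label{thm:independent}
For all \(s\ge3\) and \(0<\gamma\le1/25\) there is \(\eta>0\) such that every
\(\eta\)-diffuse weighting \(\lambda\) of a rank-\(r\) matroid \(M\in\cC_s\)
satisfies
\[
 \sum_{I\text{ independent}}\gamma^{r-|I|}\lambda^I
 \le\Bigl(\frac2\e\Bigr)^r\exp\bigl(\gamma r+(1+\gamma)\lambda(E)\bigr).
\]
\end{theorem}

For feasible \(\lambda\) the right side is \((2\e^{2\gamma})^r\), so
Theorem~\ref{thm:two} follows at once.

\subsection{A minimal counterexample}

Put \(\beta=\log(2/\gamma)-1+\gamma\ge2\). For \(X\subseteq E\), define
\[
 \psi(X)=\log\!\!\sum_{\substack{I\subseteq X\\I\text{ independent}}}\!\!
 \gamma^{-|I|}\lambda^I-(1+\gamma)\lambda(X),
 \qquad
 \Phi(X)=\psi(X)-\beta r(X).
\]
The function \(\psi\) is subadditive over disjoint unions, and
\(\psi(X)\le\lambda(X)/\gamma\). The theorem asserts that \(\Phi(E)\le0\).

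We choose the constants in the following order. Take \(c^*,t_2,u\) from
Proposition~\ref{prop:dual}, and take \(\alpha_1\ge1\) from
Lemma~\ref{lem:light} with \(c=c^*\). Put
\[
 \zeta=\frac{\gamma}{8\log(2/\gamma)},\qquad
 \Omega=\frac{4\alpha_1}\zeta,\qquad
 \rho=\Bigl\lceil\frac{(12m+6)\Omega}\gamma\Bigr\rceil,
\]
and choose an integer \(R>\max\{t_2,34m\beta+\rho\}\). Next put
\[
 \theta=\frac{\zeta\gamma^2}{100\,\Omega\rho^2}.
\]
Finally, let \(\eta\) be sufficiently small in terms of all these numbers.

We prove the stronger inequality
\begin{equation}\label{eq:strong}
 \Phi(E)\le-\min\{r,R\}.
\end{equation}
It holds when \(r=0\). For the rest of this section, let \((M,\lambda)\) be a
counterexample with \(|E|\) minimum. By Lemma~\ref{lem:cover} and diffuseness,
\begin{equation}\label{eq:diffuse}
 \lambda(X)\le4^{s\,r(X)}\eta\qquad\text{for all }X\subseteq E .
\end{equation}

From \(\Phi(E)>-r\) and \(\psi(E)\le\lambda(E)/\gamma\) we get
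\(\lambda(E)>\gamma r\). The sum in Theorem~\ref{thm:independent} is at most
\(2^r\e^{\lambda(E)/2}\), so \(\Phi(E)\le r-\lambda(E)/2\). Therefore
\begin{equation}\label{eq:mass}
 \gamma r<\lambda(E)<4r .
\end{equation}
By \eqref{eq:diffuse} and \eqref{eq:mass}, taking \(\eta\) small makes \(r\) as
large as we wish. We assume \(r>4(R+2\rho)/\gamma\).

If \(M|H\) has no clique minor of rank \(t\), then Theorem~\ref{thm:GK},
Corollary~\ref{cor:linear} and \eqref{eq:diffuse} give
\(\lambda(H)=O_{s,t}(\eta r)\). Hence, for any \(t\) fixed before \(\eta\), we may
assume that
\begin{equation}\label{eq:cliques}
 M|H\text{ has a clique minor of rank }t\text{ whenever }
 \lambda(H)\ge\gamma r/u .
\end{equation}

Let \((X,Y,D)\) be a partition of \(E\) into possibly empty sets, with
\(X,Y\ne E\). Subadditivity gives
\[
 -R<\Phi(E)\le\Phi(X)+\Phi(Y)+\lambda(D)/\gamma+\beta\bigl(r(X)+r(Y)-r\bigr).
\]
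Since \(M|X\) and \(M|Y\) satisfy \eqref{eq:strong},
\begin{equation}\label{eq:conn}
 \beta\bigl(r(X)+r(Y)-r\bigr)>
 \min\{r(X),R\}+\min\{r(Y),R\}-R-\lambda(D)/\gamma .
\end{equation}
Taking \(Y=\varnothing\), and using \(\beta\ge2\) and \(r\ge R\), we obtain
\begin{equation}\label{eq:corank}
 r-r(E-D)\le\lambda(D)/\gamma\qquad\text{for all }D\subseteq E .
\end{equation}

\begin{lemma}\label{lem:supply}
Every minor of \(M\) of rank at least \(\zeta r\) has a cocircuit of weight at
most \(\Omega\).
\end{lemma}

\begin{proof}
In any partition of \(E\) into two sets, one has rank at least \(R\). So
\eqref{eq:conn} with \(D=\varnothing\) gives hypothesis (i) of
Proposition~\ref{prop:dual}. Hypothesis (ii) follows from \eqref{eq:mass} and
\eqref{eq:cliques}. Hence \(M^*\in\cR_{c^*}\), and Lemma~\ref{lem:light} gives a
cocircuit of weight at most \(\alpha_1\cdot4r/(\zeta r)=\Omega\).
\end{proof}

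\subsection{Deleting thetas}

Let \(N\) be a restriction of \(M\). A \emph{theta} of \(N\) is the complement of a
flat \(G\) of corank two that has weight at most \(6\Omega\) and can be split into
three \emph{parts}, each of weight at least \(\theta\) and each a union of
parallel classes of \(N/G\).

\begin{lemma}\label{lem:clean}
There is a set \(F\subseteq E\) with \(\lambda(E-F)\le12m\Omega\) such that
\(M|F\) has no theta and no cocircuit of weight less than \(\gamma/2\).
\end{lemma}

\begin{proof}
Starting from \(M\), repeat the following step. If the current restriction has a
cocircuit of weight less than \(\gamma/2\), delete it. Otherwise, if it has a
theta and fewer than \(m\) thetas have been deleted, delete a theta. Otherwise
stop. Let \(F\) be the final ground set, and let \(d\) be the number of deleted
cocircuits. By \eqref{eq:corank},
\[
 d\le r-r(F)\le(6m\Omega+d\gamma/2)/\gamma .
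\]
Thus \(d\le12m\Omega/\gamma\le\rho\) and \(\lambda(E-F)\le12m\Omega\). It remains
to show that fewer than \(m\) thetas were deleted.

Suppose that \(m\) were deleted. Let \(I\) contain one element from each deleted
cocircuit. If we add two elements from different parts of each deleted theta,
we obtain a basis of \(M/F\), as is seen by undoing the deletions one at a time.
By \eqref{eq:diffuse}, every part has rank greater than \(\rho+36m\). We may
therefore choose \(12\) elements from each part so that the resulting set \(Z\)
has \(Z\cup I\) independent. Put \(M'=(M|(F\cup I\cup Z))/I\). Then \(M'|F=M|F\),
the set \(Z\) is independent in \(M'\), and \(M'/F\) is an \(m\)-theta system.

By \eqref{eq:cliques}, \(M|F\) has a clique minor \(K\) of rank at least
\(t_0(s,34m)\) with \(|K|\ge4R^2\). We verify hypothesis (ii) of
Lemma~\ref{lem:link} for \(M'\) and \(k=34m\). Suppose that \(Z\subseteq Y\),
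\(|Y\cap K|\le|K|/2\) and \(\sigma_{M'}(Y)<34m\). By Lemma~\ref{lem:clique},
\(r(F-Y)\ge R\). Since \(\sigma_{M|F}(Y\cap F)<34m\), applying \eqref{eq:conn} to
\((F-Y,\,F\cap Y,\,E-F)\) gives
\[
 \min\{r(F\cap Y),R\}<34m\beta+\rho<R .
\]
Now \eqref{eq:diffuse} gives \(\lambda(F\cap Y)<\gamma/2\). Thus \(F\cap Y\)
contains no cocircuit of \(M|F\), and \(F-Y\) spans \(F\). Consequently
\[
 \sigma_{M'}(Y)\ge|Z|+r(F)-r(M')=36m-2m,
\]
a contradiction.

Lemma~\ref{lem:link}, with \(C=C^+\), now gives a contraction of \(M'\) by
elements of \(F\) with a clique restriction \(K'\) such that
\(\kappa(Z,K')\ge34m-3s\). This contradicts Lemma~\ref{lem:theta}.
\end{proof}

\subsection{Stars}

Fix \(F\) as in Lemma~\ref{lem:clean}, and put \(N=M|F\). A \emph{patch} is a
nonempty union \(Z\) of cocircuits of \(N\) with \(\lambda(Z)\le6\Omega\). The
matroid \(N_Z=N/(F-Z)\) is loopless, and its cocircuits are the cocircuits of
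\(N\) contained in \(Z\). By \eqref{eq:corank}, its rank is at most \(\rho\). The
absence of thetas makes every patch look like a union of vertex stars.

\begin{lemma}\label{lem:frame}
For every patch \(Z\), the matroid \(N_Z\) has a basis \(b_1,\ldots,b_j\) whose
fundamental cocircuits \(V_1,\ldots,V_j\) satisfy
\(\lambda(V_i\cap V_{i'})<\theta\) for \(i\ne i'\), with no element in three of
them.
\end{lemma}

\begin{proof}
Consider a rank-two contraction of \(N_Z\). Its nonloops do not form a theta,
and the nonloops outside any one parallel class form a cocircuit, of weight at
least \(\gamma/2\ge5\theta\). If at most one class had weight at least
\(\theta\), the classes could be grouped greedily into three parts of weight at
least \(\theta\). So two classes have weight at least \(\theta\), and all other
nonloops together have weight less than \(\theta\). Each of these two
\emph{heavy} classes then has weight at least \(\gamma/2-\theta\ge\gamma/4\).

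Since all cocircuits have positive weight, \(N_Z\) has a basis of elements of
positive weight. Choose an ordered basis \((b_1,\ldots,b_j)\) with probability
proportional to \(\prod_i\lambda_{b_i}\). Fix \(i\ne i'\), condition on the other
basis elements, and contract them. The probability that \(b_i\) and \(b_{i'}\) do
not represent the two heavy classes is at most
\(6\Omega\theta/(\gamma/4)^2<\rho^{-2}\). So for some basis they represent the
heavy classes for every pair \(i,i'\). The remaining nonloops in that
contraction are exactly the elements of \(V_i\cap V_{i'}\), which proves the
first assertion.

The parallel class of \(b_i\) in \(N_Z\) is \(P_i=V_i-\bigcup_{i'\ne i}V_{i'}\).
It satisfies
\begin{equation}\label{eq:class}
 \lambda(V_i-P_i)\le\rho\theta<\gamma/4\le\lambda(P_i).
\end{equation}
Suppose that \(z\in V_1\cap V_2\cap V_3\). Contracting \(z,b_4,\ldots,b_j\) gives
a rank-two matroid in which \(P_1,P_2,P_3\) lie in three different parallel
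classes. This contradicts the first paragraph.
\end{proof}

Fix such a basis for each patch \(Z\), and call \(\{V_1,\ldots,V_j\}\) the
\emph{frame} of \(Z\). Let \(C\subseteq Z\) be a cocircuit, and put
\(S=\{i:b_i\in C\}\), which is nonempty. The hyperplane \(Z-C\) of \(N_Z\)
contains \(b_i\) precisely when \(i\notin S\). Hence
\begin{equation}\label{eq:exactly}
 C\text{ contains every element that lies in exactly one }V_i
 \text{ with }i\in S .
\end{equation}
If \(S=\{i\}\), then \(C=V_i\). Otherwise \(C\) contains at least two of the
classes \(P_i\). By \eqref{eq:class}, it follows that
\begin{equation}\label{eq:lightest}
 \text{if \(C\) meets \(P_i\), then \(P_i\subseteq C\), and either \(C=V_i\) or
 \(\lambda(C)>\lambda(V_i)\).}
\end{equation}

A \emph{star} is a cocircuit of \(N\) of weight at most \(2\Omega\) that belongs
to the frame of every patch containing it. The union of at most three stars is
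a patch. Thus no element lies in three stars, and any two stars intersect in
weight less than \(\theta\).

\begin{lemma}\label{lem:stars}
Every cocircuit \(C\) of \(N\) with \(\lambda(C)\le\Omega\) lies in a patch whose
frame consists of stars.
\end{lemma}

\begin{proof}
Choose a maximal patch \(Z\supseteq C\) with
\(\lambda(Z)\le\Omega+\rho\theta\,r(N_Z)\). Then \(\lambda(Z)\le2\Omega\).
Suppose that a member \(V\) of its frame, with parallel class \(P\), is not a
star. Some patch \(Z'\supseteq V\) then has a frame that omits \(V\). The
cocircuit \(V\) meets the class \(P'\) of some member \(V'\) of that frame. By
\eqref{eq:lightest} in \(Z'\), we have \(P'\subseteq V\) and
\(\lambda(V')<\lambda(V)\).

By \eqref{eq:class}, \(\lambda(P')>\lambda(V-P)\), so \(V'\) meets \(P\). Now
\eqref{eq:lightest} in \(Z\) shows that \(V'\not\subseteq Z\). Therefore
\(Z\cup V'\) is a patch with \(r(N_{Z\cup V'})>r(N_Z)\). Its weight exceeds that
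of \(Z\) by at most \(\lambda(V'-P')\le\rho\theta\). This contradicts the
maximality of \(Z\).
\end{proof}

\begin{lemma}\label{lem:many}
There are stars \(V_1,\ldots,V_p\), with \(p\ge r(N)-2\zeta r\), such that each
\(V_i\) has an element outside \(V_1\cup\cdots\cup V_{i-1}\).
\end{lemma}

\begin{proof}
Each star has weight at least \(\gamma/2\), and each element lies in at most two
stars. By \eqref{eq:mass}, there are at most \(16r/\gamma\) stars. Order them at
random. Call a star \emph{fresh} if it has an element in no earlier star, and
\emph{stale} otherwise.

A star can be stale only if it is covered by other stars, and then it meets at
least \(\gamma/(2\theta)\ge\rho\) of them. Since no element lies in three stars,
it is stale only if it comes after all of these. This has probability at most
\(2\theta/\gamma\). Fix an order with at most
\(32\theta r/\gamma^2\le\zeta r/\rho\) stale stars, and let \(V_1,\ldots,V_p\) be
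the fresh stars in that order.

Form a set \(I\) as follows. From each fresh star take an element in no earlier
star. From each stale star take \(\rho\) elements lying in \(\rho\) different
other stars. Then \(|I|\le p+\zeta r\).

Let \(C\) be a cocircuit of \(N\) of weight at most \(\Omega\). By
Lemma~\ref{lem:stars} and \eqref{eq:exactly}, there is a nonempty family of at
most \(\rho\) stars such that \(C\) contains every element lying in exactly one
of them. Whether the last star of this family is fresh or stale, \(I\) contains
an element of it that lies in no other star of the family. So \(C\) meets \(I\).
Thus \(N/I\) has no cocircuit of weight at most \(\Omega\), and
Lemma~\ref{lem:supply} gives \(r(N/I)<\zeta r\). Hence \(r(N)\le p+2\zeta r\).
\end{proof}

\subsection{Proof of the inequality}

\begin{proof}[Proof of Theorem~\ref{thm:independent}]
Take the stars of Lemma~\ref{lem:many}. Deleting any \(j\) of them in order gives
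a strictly decreasing chain of flats of \(N\), so every basis of \(N\) meets
their union in at least \(j\) elements. By Hall's theorem, every basis consists
of distinct representatives \(x_i\in V_i\) and \(h=r(N)-p\le2\zeta r\) further
elements.

Extend each independent set \(I\) of \(N\) to a basis. Then \(I\) is determined by
listing the representatives \(x_i\) that it contains, together with its at most
\(h\) other elements. Consequently
\[
 \sum_{I}\gamma^{r(N)-|I|}\lambda^I
 \le\prod_{i=1}^p\bigl(\gamma+\lambda(V_i)\bigr)
   \sum_{\substack{J\subseteq F\\|J|\le h}}\lambda^J
 \le\Bigl(\frac2\e\Bigr)^p\e^{\gamma p/2+\lambda(F)}\cdot
   \gamma^{-h}\e^{\gamma\lambda(F)} .
\]
Here we used \(y\le(2/\e)\e^{y/2}\), the bound
\(\sum_i\lambda(V_i)\le2\lambda(F)\), and
\(\lambda^J\le\gamma^{-h}(\gamma\lambda)^J\). Taking logarithms gives
\[
 \Phi(F)\le h\log\frac{\e}{2\gamma}+\frac{\gamma p}2-\gamma r(N)
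 \le2\zeta r\log\frac2\gamma-\frac{\gamma r(N)}2
 =\frac{\gamma r}4-\frac{\gamma r(N)}2 .
\]
Finally, \(\lambda(E-F)/\gamma\le\rho\), and \(r(N)\ge r-\rho\) by
\eqref{eq:corank}. Hence
\[
 \Phi(E)\le\Phi(F)+\rho\le-\frac{\gamma r}4+2\rho<-R .
\]
So \((M,\lambda)\) satisfies \eqref{eq:strong} after all. This proves
Theorem~\ref{thm:independent}, and with it Theorem~\ref{thm:two}.
\end{proof}

\section{Arbitrary weightings}\label{sec:general}

A weighting that is far from diffuse places much of its mass on sets of bounded
rank. Such mass is partly wasted, since a basis contains few elements from each
of those sets.

\subsection{Proof of the inequality}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Take \(\eta\) from Theorem~\ref{thm:independent} with \(\gamma=1/25\), and let
\(\lambda\) be feasible. Choose a maximal family of disjoint sets
\(X_1,\ldots,X_d\), each of rank less than \(s\) and weight greater than \(\eta\).
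Let \(a\) be their total weight. The weighting is \(\eta\)-diffuse on the set
\(E'\) of remaining elements.

Suppose first that \(a\le r/250\). In the notation of
Section~\ref{sec:diffuse},
\[
 \Phi(E)\le\Phi(E')+a/\gamma\le r/10 .
\]
Hence \(\log B_M(\lambda)\le(\log2+2\gamma+1/10)r\le0.88\,r\).

Suppose instead that \(a>r/250\). On \([\eta,\infty)\), the function
\(x^{-1}\log\sum_{j<s}x^j/j!\) is continuous, is less than one, and tends to
zero. So it is at most \(1-\xi\) for some \(\xi=\xi(s)>0\). A basis has fewer
than \(s\) elements in each \(X_i\), and therefore
\[
 B_M(\lambda)\le\e^{r-a}\prod_{i=1}^d\sum_{j<s}\frac{\lambda(X_i)^j}{j!}
 \le\e^{r-\xi a}\le\e^{(1-\xi/250)r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
Under uniform sampling, \(r\) elements of \(U_{r,n}\) form a basis with
probability tending to one as \(n\to\infty\). In \(\mathrm{PG}(r-1,p)\) the
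probability is at least \(\prod_{i\ge1}(1-2^{-i})>1/4\). This proves the bound in
(i), and Stirling's formula shows that (i) and (ii) are incompatible.

Suppose that \(\mathcal M\) contains none of the classes in (i). Then it omits
some \(U_{t,2t}\), and hence omits \(\mathrm{PG}(s-1,q)\) whenever \(s\ge t\) and
\(q\ge2t\). For each of the finitely many prime powers \(q<2t\), it omits a
matroid representable over the prime field of \(\mathbb F_q\). That matroid is a
minor of \(\mathrm{PG}(s-1,q)\) for all large \(s\). Thus
\(\mathcal M\subseteq\cC_s\) for some \(s\), and Theorem~\ref{thm:gap} gives (ii).
\end{proof}

\subsection{Consequences for the number of bases}

The uniform feasible weighting has basis mass \(b(M)(r/n)^r\). Averaging over
minors turns Theorem~\ref{thm:gap} into a bound for every ratio of size to rank.

\begin{corollary}\label{cor:count}
For every \(s\ge3\) there is \(\delta>0\) such that, if \(M\in\cC_s\) has \(n\)
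elements and rank \(r\), and \(d=\min\{r,n-r\}\ge s\), then
\(b(M)\le(1-\delta)^d\binom nr\).
\end{corollary}

\begin{proof}
Let \(0\le r'\le r\) and \(0\le n'-r'\le n-r\). Choose disjoint sets \(C,W\) of
sizes \(r-r'\) and \(n'\) uniformly at random, and add a random \(r'\)-subset of
\(W\) to \(C\). The result is a uniformly random \(r\)-set. Given \(C\) and \(W\), it
is a basis with probability zero unless \(C\) is independent and \(N=(M/C)|W\)
has rank \(r'\). In that case the probability is \(b(N)/\binom{n'}{r'}\). So
\(b(M)/\binom nr\) is at most the largest such ratio over members of \(\cC_s\)
with \(n'\) elements and rank \(r'\).

Take \(r'=\lfloor d/L\rfloor\) and \(n'=Lr'\), for an integer \(L\). If \(r'\ge1\),
then Theorem~\ref{thm:gap}, with constant \(\delta_0\), and the estimate
\(r'!\le\e r'(r'/\e)^{r'}\) give
\[
 \frac{b(N)}{\binom{n'}{r'}}
 \le\frac{((\e-\delta_0)L)^{r'}\,r'!}{((L-1)r')^{r'}}
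 \le\e r'\left(\frac{(\e-\delta_0)L}{\e(L-1)}\right)^{r'} .
\]
For a fixed large \(L\), this decays exponentially in \(d\). For the finitely
many remaining values of \(d\), take \((n',r')=(2s,s)\). The ratio is then at
most \(1-\binom{2s}s^{-1}\), since \(U_{s,2s}\) is excluded.
\end{proof}

\begin{corollary}\label{cor:kelmans}
For all \(s\ge3\), \(\ell\ge2\) and \(\varepsilon>0\) there is \(L\) such that every
simple \(M\in\cC_s\) with no \(U_{2,\ell+2}\)-minor, rank \(r\ge1\) and \(n\ge Lr\)
elements satisfies
\[
 b(M)\le\left(\frac{(2+\varepsilon)n}r\right)^r .
\]
\end{corollary}

\begin{proof}
By Kung's theorem~\cite{Kung}, a simple rank-\(j\) matroid with no
\(U_{2,\ell+2}\)-minor has at most \((\ell^j-1)/(\ell-1)\) elements. The uniform
feasible weighting is therefore \((\ell^s/L)\)-diffuse, and
Theorem~\ref{thm:two} applies.
\end{proof}

When the maximum size of a simple member of the class is known, this can
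determine the maximum number of bases up to a subexponential factor. We give
one example.

\begin{corollary}\label{cor:complex}
Fix \(t\ge1\). As \(r\to\infty\), the largest number of bases of a simple
rank-\(r\) complex-representable matroid with no \(U_{2,t+3}\)-minor is
\(((t+o(1))r)^r\).
\end{corollary}

\begin{proof}
These matroids lie in some \(\cC_s\), since no finite projective plane is
complex-representable. Geelen, Nelson and Walsh~\cite{GNW} proved that, for
large \(r\), they have at most \(t\binom r2+r\) elements. Fix \(\varepsilon>0\), and
take \(L\) from Corollary~\ref{cor:kelmans}. If \(n\ge Lr\), then
\(b(M)\le((1+\varepsilon/2)\,t(r+1))^r\). Otherwise
\(b(M)\le\binom nr\le(\e L)^r\).

For the lower bound, the rank-\(r\) Dowling geometry over the cyclic group of
order \(t\) belongs to the class. One joint together with any group-labelled
spanning tree of \(K_r\) is a basis, so it has at least \(t^{r-1}r^{r-2}\) bases.
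\end{proof}

\end{document}
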